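\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{notationdefinition}[lem]{Definition/Notation}
\newtheorem{notation}[lem]{Notation}
\newtheorem{fact}[lem]{Fact}
\newtheorem{disc}[lem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\GI}{\mathcal{GI}}
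\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Cd}{C^{\dagger}}
\newcommand{\rpd}[1]{#1\text{-}\mathrm{pd}_R}
\newcommand{\rid}[1]{#1\text{-}\mathrm{id}_R}
\newcommand{\xra}{\xrightarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[A short proof of balance]{A short proof of balance for relative
cohomology with respect to semidualizing modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the balance theorem of Sather-Wagstaff, Sharif and
White for the relative cohomology defined by a semidualizing module and its
dual. We convert bounded resolutions into bounded coresolutions, and back, by
two explicit formulas. One extension argument then yields both parts of the
theorem. The proof uses neither Auslander and Bass classes nor any comparison
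of relative with absolute cohomology.
\end{abstract}

\maketitle

\section*{Introduction}

A relative cohomology theory is balanced when it can be computed by resolving
either of its two variables. Enochs and Jenda~\cite{EJ95,EJ} showed that
Gorenstein projective resolutions and Gorenstein injective coresolutions have
this property over a Gorenstein ring. Holm~\cite{HolmDF} extended their result
to modules of finite Gorenstein dimensions over any ring.

This article concerns the corresponding result for a semidualizing module $C$.
Here one resolves by the class $\cP_C$ of $C$-projective modules or by the class
$\GP_C$ of $\mathrm{G}_C$-projective modules. Sather-Wagstaff, Sharif and
White~\cite{SSW} discovered that the matching coresolutions come from the module
$\Cd=\Hom_R(C,D)$, where $D$ is dualizing. Their main theorem reads as follows;
the terms are explained in Section~\ref{sec1}.

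\begin{intthm}\label{thmA}
Let $R$ be a Cohen-Macaulay ring with dualizing module $D$. Fix a semidualizing
$R$-module $C$, and set $\Cd=\Hom_R(C,D)$. The following hold for all
$R$-modules $M$ and $N$ and all integers $n$.
\begin{enumerate}[\quad\rm(a)]
\item When $\rpd{\cP_C}(M)$ and $\rid{\cI_{\Cd}}(N)$ are finite, one has
\[\Ext^n_{\cP_C}(M,N)\cong\Ext^n_{\cI_{\Cd}}(M,N).\]
\item When $\rpd{\GP_C}(M)$ and $\rid{\GI_{\Cd}}(N)$ are finite, one has
\[\Ext^n_{\GP_C}(M,N)\cong\Ext^n_{\GI_{\Cd}}(M,N).\]
\end{enumerate}
\end{intthm}

We prove this in Theorem~\ref{main}, in the stronger form for complexes given
in~\cite[(5.4),(5.7)]{SSW}. The ring need not be local, and $M$ and $N$ need not
be finitely generated.

The proof in~\cite{SSW} first places the modules in Auslander and Bass classes.
For this it uses a theorem of Holm and J\o rgensen~\cite[(4.6)]{HJ}, which rests
on work of Christensen, Frankild and Holm~\cite{CFH}. It then compares relative
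with absolute cohomology on those classes, derives vanishing results from long
exact sequences in relative cohomology, and ends with a lifting followed by an
extension. Axiomatic treatments appear in~\cite{SSWab} and in the work of
Becerril, Mendoza and P\'erez~\cite{BMP}. The latter contains another proof of
part~(b), which again passes through the Auslander class and the comparison of
cohomologies.

Our proof dispenses with those classes, comparisons and relative long exact
sequences. Beyond textbook homological algebra, it quotes only the basic duality
between $C$ and $\Cd$ and the existence of strict resolutions. These are the
results that show the functors in Theorem~\ref{thmA} to be defined; see
Facts~\ref{duality} and~\ref{strict}. There are two steps.

Section~\ref{sec2} shows that $\rpd{\cP_C}$ and $\rid{\cI_{\Cd}}$ are finite on
the same modules. If $E$ is a bounded injective resolution of $D$, then the
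formulas
\[
C\otimes_RP\simeq\Hom_R(\Cd,E\otimes_RP)
\qquad\qquad
\Hom_R(\Cd,I)\simeq C\otimes_R\Hom_R(E,I)
\]
lead from resolutions to coresolutions and back. The conclusion of this step is
known. In~\cite[(2.7)]{SSWtate} it is credited to Takahashi and White and
deduced from results of~\cite{TW}, for use with Tate cohomology. We prove it
directly. The functors $E\otimes_R-$ and $\Hom_R(E,-)$ come from the equivalences
of Sharp~\cite{Sharp} and Foxby~\cite{Foxby}; see also Iyengar and
Krause~\cite{IK}.

Section~\ref{sec3} shows that this alone forces balance. One has to extend a map
$K\to H$ to $G\supseteq K$, where $\rpd{\cP_C}(K)$ is finite, $G$ is in $\GP_C$
and $H$ is in $\GI_{\Cd}$. Embed $G$ in a $C$-projective module $Q$. The first
step gives $\Ext^1_R(Q/K,H)=0$, so the map extends even to $Q$. This argument is
modeled on the Gorenstein case in~\cite[\S12.1]{EJ}, and it is close to Chen's
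construction of balanced pairs from cotorsion triples~\cite{Chen}. Our
contribution is the direct proof of the first step, together with the observation
that it makes this classical argument prove all of Theorem~\ref{thmA}.

\section{Resolutions and Semidualizing Modules}\label{sec1}

This section fixes terminology, which agrees with~\cite{SSW}, and states the
results that we quote.

\begin{notationdefinition}
The ring $R$ is commutative and noetherian. Complexes are indexed homologically,
and $\simeq$ marks a quasiisomorphism. We say that a complex $X$
\emph{represents} a module $M$ if $\HH_0(X)\cong M$ and $\HH_i(X)=0$ for
$i\neq0$.

Let $\cX$ and $\cY$ be classes of $R$-modules. An \emph{$\cX$-resolution} of $M$
is a quasiisomorphism $X\to M$, where $X$ is a complex of modules in $\cX$
concentrated in degrees $\geq0$. A \emph{$\cY$-coresolution} of $N$ is a
quasiisomorphism $N\to Y$, where $Y$ is a complex of modules in $\cY$
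concentrated in degrees $\leq0$. The augmented exact complexes are written $X^+$
and ${}^+Y$. The conditions $\rpd{\cX}(M)<\infty$ and $\rid{\cY}(N)<\infty$ mean
that a bounded such $X$, respectively $Y$, exists.
\end{notationdefinition}

\begin{defn}
An $\cX$-resolution $X$ of $M$ is \emph{proper} if $\Hom_R(X',X^+)$ is exact for
all $X'\in\cX$. A $\cY$-coresolution $Y$ of $N$ is \emph{proper} if
$\Hom_R({}^+Y,Y')$ is exact for all $Y'\in\cY$. For proper $X$ and $Y$ one sets
\[
\Ext^n_{\cX}(M,N)=\HH_{-n}(\Hom_R(X,N))\qquad
\Ext^n_{\cY}(M,N)=\HH_{-n}(\Hom_R(M,Y)).
\]
The functors $\Ext_{\cX}$ and $\Ext_{\cY}$ are \emph{balanced at $(M,N)$} if
proper $X$ and $Y$ exist and, for every choice of them, both of the induced
morphisms
\begin{equation}\label{zigzag}
\Hom_R(M,Y)\to\Hom_R(X,Y)\leftarrow\Hom_R(X,N)
\end{equation}
are quasiisomorphisms. In that case $\Ext^n_{\cX}(M,N)\cong\Ext^n_{\cY}(M,N)$ for
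all $n$.
\end{defn}

\begin{disc}\label{onechoice}
By the usual comparison argument, two proper resolutions of a module are homotopy
equivalent, compatibly with the augmentations. The same holds for coresolutions.
Thus it suffices to test~\eqref{zigzag} on one proper $X$ and one proper $Y$.
\end{disc}

\begin{defn}\label{classes}
A finitely generated $R$-module $A$ is \emph{semidualizing} if the homothety map
$R\to\Hom_R(A,A)$ is bijective and $\Ext^{\geq1}_R(A,A)=0$. It is
\emph{dualizing} if also $\id_R(A)<\infty$. For semidualizing $A$, the class
$\cP_A$ consists of the modules isomorphic to $A\otimes_RP$ with $P$ projective,
and $\cI_A$ consists of those isomorphic to $\Hom_R(A,I)$ with $I$ injective.

A module $G$ is in $\GP_A$ if it is isomorphic to the image of the middle map of
an exact complex
\[T=\quad\cdots\to P_1\to P_0\to Q_{-1}\to Q_{-2}\to\cdots\]
where each $P_i$ is projective, each $Q_i$ is in $\cP_A$, and $\Hom_R(T,Q)$ is
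exact for all $Q\in\cP_A$. A module $H$ is in $\GI_A$ if it is isomorphic to the
image of the middle map of an exact complex
\[U=\quad\cdots\to V_2\to V_1\to I_0\to I_{-1}\to\cdots\]
where each $I_i$ is injective, each $V_i$ is in $\cI_A$, and $\Hom_R(V,U)$ is
exact for all $V\in\cI_A$.
\end{defn}

\begin{disc}\label{perp}
By definition, each $G\in\GP_A$ embeds in a module from $\cP_A$, and each
$H\in\GI_A$ is a quotient of a module from $\cI_A$. The left half of $T$ is a
projective resolution of $G$, so $\Ext_R^{\geq1}(G,Q)=0$ for $Q\in\cP_A$. The
right half of $U$ is an injective resolution of $H$, so $\Ext_R^{\geq1}(V,H)=0$
for $V\in\cI_A$. Induction on the length of a resolution or coresolution of $W$
now gives
\begin{align*}
\Ext^{\geq1}_R(G,W)&=0\quad\text{when $\rpd{\cP_A}(W)<\infty$,}\\
\Ext^{\geq1}_R(W,H)&=0\quad\text{when $\rid{\cI_A}(W)<\infty$.}
\end{align*}
\end{disc}

The next two facts are the only results on semidualizing modules that we use
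without proof.

\begin{fact}\label{duality}
Let $R$ be Cohen-Macaulay with dualizing module $D$, and let $C$ be
semidualizing. Then $\Cd=\Hom_R(C,D)$ is semidualizing, and one has
$\Ext_R^{\geq1}(C,D)=0$ and $\Hom_R(\Cd,D)\cong C$;
see~\cite[(2.12)]{Christensen}.
\end{fact}

\begin{fact}\label{strict}
Let $A$ be semidualizing. Then $\cP_A\subseteq\GP_A$ and $\cI_A\subseteq\GI_A$.
If $\rpd{\GP_A}(M)$ is finite, then $M$ has a bounded $\GP_A$-resolution $X$ with
$X_i\in\cP_A$ for $i\geq1$. If $\rid{\GI_A}(N)$ is finite, then $N$ has a bounded
$\GI_A$-coresolution $Y$ with $Y_i\in\cI_A$ for $i\leq-1$. We call such $X$ and
$Y$ \emph{strict}.

For $\GP_A$ see~\cite[(2.6),(3.6)]{White}. The statements for $\GI_A$ are dual.
They also follow from~\cite[(2.8)]{HJ} and the approximation theorem of Auslander
and Buchweitz~\cite[(1.1)]{AB} in the opposite category, whose hypotheses hold
by~\cite[(2.4),(2.13)]{HJ} and~\cite[(2.6)]{HolmGD}.
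\end{fact}

Finally, we record some textbook isomorphisms; see~\cite[\S3.2]{EJ}.

\begin{fact}\label{eval}
Let $A$ be a finitely generated module, $F$ a flat module, and $I,J$ injective
modules. Then $J\otimes_RF$ is injective and $\Hom_R(J,I)$ is flat. For every
module $L$, the evaluation maps
\begin{align*}
\Hom_R(A,L)\otimes_RF&\to\Hom_R(A,L\otimes_RF)\\
A\otimes_R\Hom_R(L,I)&\to\Hom_R(\Hom_R(A,L),I)
\end{align*}
are isomorphisms. Being natural, they extend with the usual signs to the case
where $L$, $F$ and $I$ are bounded complexes of such modules.
\end{fact}

\section{From Resolutions to Coresolutions and Back}\label{sec2}

The goal of this section is Proposition~\ref{same}. The complexes built in its
proof may have terms on both sides of degree $0$, and our first lemma removes the
unwanted ones.

\begin{lem}\label{trim}
Let $A$ and $W$ be $R$-modules with $A$ semidualizing.
\begin{enumerate}[\quad\rm(a)]
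\item One has $\rpd{\cP_A}(W)<\infty$ if and only if $W$ is represented by
$A\otimes_RP$ for some bounded complex $P$ of projective modules.
\item One has $\rid{\cI_A}(W)<\infty$ if and only if $W$ is represented by
$\Hom_R(A,I)$ for some bounded complex $I$ of injective modules.
\end{enumerate}
\end{lem}

\begin{proof}
By Fact~\ref{eval} and the isomorphism $R\cong\Hom_R(A,A)$, the adjoint functors
$A\otimes_R-$ and $\Hom_R(A,-)$ restrict to inverse equivalences between the
projective modules and $\cP_A$, and between $\cI_A$ and the injective modules.
Hence a bounded $\cP_A$-resolution has the form $A\otimes_RP$, and a bounded
$\cI_A$-coresolution has the form $\Hom_R(A,I)$. This gives the forward
implications.

For the converses, we first note that neither functor kills a module $L\neq0$.
Indeed, $L$ contains a copy of $R/\mathfrak p$ for some prime $\mathfrak p$.
Since $A$ is finitely generated and faithful, $A/\mathfrak pA$ has positive rank
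over $R/\mathfrak p$, so it has a nonzero map to $R/\mathfrak p$. Thus
$\Hom_R(A,L)\neq0$. Applying this to $\Hom_{\mathbb Z}(L,\mathbb Q/\mathbb Z)$
and using adjointness, we get $A\otimes_RL\neq0$.

(a) Let $A\otimes_RP$ represent $W$, and suppose that the lowest nonzero term of
$P$ is in degree $s<0$. Then
\[A\otimes_R\Coker(\partial^P_{s+1})\cong\HH_s(A\otimes_RP)=0.\]
So $\partial^P_{s+1}$ is surjective, hence split, and $P$ has a contractible
direct summand $P_s\xra{=}P_s$ in degrees $s+1$ and $s$. Deleting it does not
change the homology of $A\otimes_RP$. After finitely many deletions,
$A\otimes_RP$ is a bounded $\cP_A$-resolution of $W$.

(b) Let $\Hom_R(A,I)$ represent $W$, and suppose that the highest nonzero term of
$I$ is in degree $s>0$. Then
\[\Hom_R(A,\Ker(\partial^I_s))\cong\HH_s(\Hom_R(A,I))=0.\]
So $\partial^I_s$ is injective, hence split. Deleting contractible summands as
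before, we reach a bounded $\cI_A$-coresolution of $W$.
\end{proof}

\begin{notation}\label{setup}
For the rest of the paper, $R$ is Cohen-Macaulay with dualizing module $D$, and
$C$ is semidualizing. Fix an injective resolution $D\to E$ of finite length $d$.
Fact~\ref{duality}, applied to $C$ and $\Cd$, and the definition of $D$ give
quasiisomorphisms
\begin{equation}\label{three}
C\xra{\simeq}\Hom_R(\Cd,E)\qquad
\Cd\xra{\simeq}\Hom_R(C,E)\qquad
R\xra{\simeq}\Hom_R(D,E).
\end{equation}
\end{notation}

The next lemma is a well-known consequence of the work of Raynaud and
Gruson~\cite{RG}. We include an elementary proof. The idea of using a dualizing
object for this purpose can be found in~\cite{Jorgensen}.

\begin{lem}\label{flat}
For each bounded complex $F$ of flat modules, there is a quasiisomorphism
$P\to F$ where $P$ is a bounded complex of projective modules.
\end{lem}

\begin{proof}
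Let $L$ be a flat module. Its $(d+1)$st syzygy $K$ is flat, so~\eqref{three} and
Fact~\ref{eval} give a coresolution $K\xra{\simeq}\Hom_R(D,E\otimes_RK)$ of length
at most $d$. Its terms have the form $\Hom_R(D,J)$ with $J$ injective, and
\[\Ext^i_R(L,\Hom_R(D,J))\cong\Hom_R(\Tor^R_i(L,D),J)=0\qquad\text{for $i\geq1$.}\]
Hence $\Ext^{d+1}_R(L,K)=0$. This says that $\Ext^1_R(K',K)=0$, where $K'$ is the
$d$th syzygy of $L$, and so $K'$ is projective. Thus flat modules have projective
dimension at most $d$.

Now take a quasiisomorphism $P\to F$ with $P$ a bounded below complex of
projective modules, and choose $n$ with $F_i=0$ for $i\geq n$. The mapping cone
is an exact, bounded below complex of flat modules, so its differentials have
flat cokernels. One of these cokernels is $\Coker(\partial^P_{n+1})$, which is
resolved by $P_{\geq n}$. Therefore $\Coker(\partial^P_{n+d+1})$ is projective.
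Replace $P_{n+d}$ by this module and all higher terms by $0$.
\end{proof}

We can now give a direct proof of~\cite[(2.7)]{SSWtate}.

\begin{prop}\label{same}
For every $R$-module $W$, the quantity $\rpd{\cP_C}(W)$ is finite if and only if
$\rid{\cI_{\Cd}}(W)$ is finite.
\end{prop}

\begin{proof}
We check the criteria of Lemma~\ref{trim}. Let $W$ be represented by
$C\otimes_RP$, where $P$ is a bounded complex of projective modules. The functor
$-\otimes_RP$ preserves quasiisomorphisms, so~\eqref{three} and Fact~\ref{eval}
give
\[
C\otimes_RP\xra{\simeq}\Hom_R(\Cd,E)\otimes_RP\cong\Hom_R(\Cd,E\otimes_RP).
\]
As $E\otimes_RP$ is a bounded complex of injective modules,
$\rid{\cI_{\Cd}}(W)$ is finite.

Conversely, let $W$ be represented by $\Hom_R(\Cd,I)$, where $I$ is a bounded
complex of injective modules. The functor $\Hom_R(-,I)$ preserves
quasiisomorphisms, so in the same way we get
\[
C\otimes_R\Hom_R(E,I)\cong\Hom_R(\Hom_R(C,E),I)\xra{\simeq}\Hom_R(\Cd,I).
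\]
Here $F=\Hom_R(E,I)$ is a bounded complex of flat modules. Choose $P\to F$ as in
Lemma~\ref{flat}. Its cone is a bounded exact complex of flat modules, so the cone
stays exact under $C\otimes_R-$. Hence $C\otimes_RP$ represents $W$, and
$\rpd{\cP_C}(W)$ is finite.
\end{proof}

\section{The Balance Theorem}\label{sec3}

We keep Notation~\ref{setup}. Let $\cW$ be the class of modules satisfying the
equivalent conditions of Proposition~\ref{same}. Both parts of Remark~\ref{perp}
apply to this class, so
\begin{equation}\label{both}
\Ext^1_R(G,W)=0=\Ext^1_R(W,H)
\qquad\text{for $G\in\GP_C$, $W\in\cW$, $H\in\GI_{\Cd}$.}
\end{equation}
This is all that we need from Section~\ref{sec2}.

\begin{lem}\label{exact}
Let $G\in\GP_C$ and $H\in\GI_{\Cd}$.
\begin{enumerate}[\quad\rm(a)]
\item If $X\to M$ is a strict $\GP_C$-resolution, then the complexes
$\Hom_R(G,X^+)$ and $\Hom_R(X^+,H)$ are exact.
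\item If $N\to Y$ is a strict $\GI_{\Cd}$-coresolution, then the complexes
$\Hom_R({}^+Y,H)$ and $\Hom_R(G,{}^+Y)$ are exact.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The complex $X^+$ is spliced from the exact sequences
\[0\to K\to X_i\to X_i/K\to0\]
where $i\geq0$ and $K=\im(\partial^X_{i+1})$. The terms of $X$ above degree $i$
form a bounded $\cP_C$-resolution of $K$. So $K$ is in $\cW$, and the sequence
stays exact under $\Hom_R(G,-)$ by~\eqref{both}.

Embed $X_i$ in a module $Q\in\cP_C$. The exact sequence
\[\cdots\to X_{i+2}\to X_{i+1}\to Q\to Q/K\to0\]
shows that $Q/K$ is in $\cW$, and so $\Ext^1_R(Q/K,H)=0$ by~\eqref{both}. Hence
every map $K\to H$ extends to $Q$, and in particular to $X_i$. Thus the short
exact sequence also stays exact under $\Hom_R(-,H)$.

(b) The complex ${}^+Y$ is spliced from the exact sequences
\[0\to\Ker(\partial^Y_i)\to Y_i\to L\to0\]
where $i\leq0$ and $L=\im(\partial^Y_i)$. The terms of $Y$ below degree $i$ form a
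bounded $\cI_{\Cd}$-coresolution of $L$. So $L$ is in $\cW$, and the sequence
stays exact under $\Hom_R(-,H)$ by~\eqref{both}.

Choose a surjection $V\to Y_i$ with $V\in\cI_{\Cd}$, and let $Z$ be the kernel of
the composite $V\to L$. The exact sequence
\[0\to Z\to V\to Y_{i-1}\to Y_{i-2}\to\cdots\]
shows that $Z$ is in $\cW$, and so $\Ext^1_R(G,Z)=0$ by~\eqref{both}. Hence every
map $G\to L$ lifts to $V$, and therefore to $Y_i$. Thus the short exact sequence
also stays exact under $\Hom_R(G,-)$.
\end{proof}

Theorem~\ref{thmA} follows from our final result by taking homology
in~\eqref{zigzag}.

\begin{thm}\label{main}
Let $R$ and $C$ be as in Notation~\ref{setup}, and let $M$ and $N$ be
$R$-modules.
\begin{enumerate}[\quad\rm(a)]
\item If $\rpd{\cP_C}(M)$ and $\rid{\cI_{\Cd}}(N)$ are finite, then
$\Ext_{\cP_C}$ and $\Ext_{\cI_{\Cd}}$ are balanced at $(M,N)$.
\item If $\rpd{\GP_C}(M)$ and $\rid{\GI_{\Cd}}(N)$ are finite, then
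$\Ext_{\GP_C}$ and $\Ext_{\GI_{\Cd}}$ are balanced at $(M,N)$.
\end{enumerate}
\end{thm}

\begin{proof}
In case~(b), Fact~\ref{strict} provides a strict $\GP_C$-resolution $X\to M$ and a
strict $\GI_{\Cd}$-coresolution $N\to Y$. In case~(a), let $X$ be a bounded
$\cP_C$-resolution and $Y$ a bounded $\cI_{\Cd}$-coresolution. These are strict as
well, because $\cP_C\subseteq\GP_C$ and $\cI_{\Cd}\subseteq\GI_{\Cd}$. In both
cases, Lemma~\ref{exact} and these containments show that $X$ and $Y$ are proper
for the classes in question. By Remark~\ref{onechoice}, we need only consider
this $X$ and this $Y$.

Up to shift and isomorphism, the cones of the two morphisms in~\eqref{zigzag} are
$\Hom_R(X^+,Y)$ and $\Hom_R(X,{}^+Y)$. The hard truncations of $Y$ give the first
complex a finite filtration whose quotients are shifts of the complexes
$\Hom_R(X^+,Y_j)$. Those of $X$ give the second a finite filtration whose
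quotients are shifts of the complexes $\Hom_R(X_i,{}^+Y)$. All of these quotients
are exact by Lemma~\ref{exact}. Hence both cones are exact, and both morphisms
are quasiisomorphisms.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
M.~Auslander and R.-O. Buchweitz, \emph{The homological theory of maximal
Cohen-Macaulay approximations}, M\'em. Soc. Math. France (N.S.) \textbf{38}
(1989), 5--37.

\bibitem{BMP}
V.~Becerril, O.~Mendoza, and M.~A. P\'erez, \emph{Balanced systems for Hom},
arXiv:2203.12140.

\bibitem{Chen}
X.-W. Chen, \emph{Homotopy equivalences induced by balanced pairs}, J. Algebra
\textbf{324} (2010), 2718--2731.

\bibitem{Christensen}
L.~W. Christensen, \emph{Semi-dualizing complexes and their Auslander
categories}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1839--1883.

\bibitem{CFH}
L.~W. Christensen, A.~Frankild, and H.~Holm, \emph{On Gorenstein projective,
injective and flat dimensions---a functorial description with applications},
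J. Algebra \textbf{302} (2006), 231--279.

\bibitem{EJ95}
E.~E. Enochs and O.~M.~G. Jenda, \emph{Gorenstein balance of Hom and tensor},
Tsukuba J. Math. \textbf{19} (1995), 1--13.

\bibitem{EJ}
E.~E. Enochs and O.~M.~G. Jenda, \emph{Relative homological algebra}, de Gruyter
Expositions in Mathematics, vol.~30, Walter de Gruyter, Berlin, 2000.

\bibitem{Foxby}
H.-B. Foxby, \emph{Gorenstein modules and related modules}, Math. Scand.
\textbf{31} (1972), 267--284.

\bibitem{HolmDF}
H.~Holm, \emph{Gorenstein derived functors}, Proc. Amer. Math. Soc. \textbf{132}
(2004), 1913--1923.

\bibitem{HolmGD}
H.~Holm, \emph{Gorenstein homological dimensions}, J. Pure Appl. Algebra
\textbf{189} (2004), 167--193.

\bibitem{HJ}
H.~Holm and P.~J\o rgensen, \emph{Semi-dualizing modules and related Gorenstein
homological dimensions}, J. Pure Appl. Algebra \textbf{205} (2006), 423--445.

\bibitem{IK}
S.~Iyengar and H.~Krause, \emph{Acyclicity versus total acyclicity for complexes
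over noetherian rings}, Doc. Math. \textbf{11} (2006), 207--240.

\bibitem{Jorgensen}
P.~J\o rgensen, \emph{Finite flat and projective dimension}, Comm. Algebra
\textbf{33} (2005), 2275--2279.

\bibitem{RG}
M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e},
Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{SSW}
S.~Sather-Wagstaff, T.~Sharif, and D.~White, \emph{Comparison of relative
cohomology theories with respect to semidualizing modules}, Math. Z.
\textbf{264} (2010), 571--600. Numbering as in arXiv:0706.3635.

\bibitem{SSWab}
S.~Sather-Wagstaff, T.~Sharif, and D.~White, \emph{Gorenstein cohomology in
abelian categories}, J. Math. Kyoto Univ. \textbf{48} (2008), 571--596.

\bibitem{SSWtate}
S.~Sather-Wagstaff, T.~Sharif, and D.~White, \emph{Tate cohomology with respect
to semidualizing modules}, J. Algebra \textbf{324} (2010), 2336--2368.

\bibitem{Sharp}
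R.~Y. Sharp, \emph{Finitely generated modules of finite injective dimension over
certain Cohen-Macaulay rings}, Proc. London Math. Soc. (3) \textbf{25} (1972),
303--328.

\bibitem{TW}
R.~Takahashi and D.~White, \emph{Homological aspects of semidualizing modules},
Math. Scand. \textbf{106} (2010), 5--22.

\bibitem{White}
D.~White, \emph{Gorenstein projective dimension with respect to a semidualizing
module}, J. Commut. Algebra \textbf{2} (2010), 111--137.

\end{thebibliography}

\end{document}
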